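# A Short Proof of the General Coupling for Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Jiang and Klausen showed that one theorem contains the couplings between the Ising model and its graphical representations. We read off all four parts of that theorem from a single identity, and then reprove its three principal applications. The coupling of the XOR Ising model with the double random current, with arbitrary sources, follows from one change of variables. The loop–cluster coupling for lattice gauge theories follows from one character sum. The polynomial lower bound for the supercritical $q$-flow model on the torus is proved without any sharp threshold or sharpness theorem.

## 1 Introduction

Edwards and Sokal [8] explained the Swendsen–Wang algorithm [21] by a joint measure on spins and bonds. Similar measures were later found for even subgraphs [9, 16], currents [20] and flows [22]. The main theorem of Hansen, Jiang and Klausen [17] describes what they have in common.

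**Theorem 1.1** ([17, Theorem 1.1]). *Let $\rho$ and $\gamma$ be probability measures on finite sets $\Omega$ and $\Sigma$. Given $f:\Omega\to2^\Sigma$, put $f^{-1}(\eta)=\{\omega\mid\eta\in f(\omega)\}$. Assume that $Z=\sum_{\omega,\eta}\rho[\omega]\gamma[\eta]\mathbf 1[\eta\in f(\omega)]$ is positive, and set*
$$\mathscr P[\omega,\eta]=Z^{-1}\rho[\omega]\,\gamma[\eta]\,\mathbf 1[\eta\in f(\omega)].$$
*The marginals and conditional measures of $\mathscr P$ satisfy:*

- *(a) $\mathscr P_\Omega[\omega]\propto\rho[\omega]\,\gamma[f(\omega)]$.*
- *(b) $\mathscr P_\Sigma[\eta]\propto\gamma[\eta]\,\rho[f^{-1}(\eta)]$.*
- *(c) $\mathscr P[\,\cdot\mid\omega]=\gamma[\,\cdot\mid f(\omega)]$ whenever $\mathscr P_\Omega[\omega]>0$.*
- *(d) $\mathscr P[\,\cdot\mid\eta]=\rho[\,\cdot\mid f^{-1}(\eta)]$ whenever $\mathscr P_\Sigma[\eta]>0$.*

For example, let $\rho=\mathbb P_p$ be Bernoulli percolation on a finite graph, let $\gamma$ be uniform on the $q$-colorings of its vertices, and let $f(\omega)$ consist of the colorings that are constant on the clusters of $\omega$. By (a), one marginal is the random-cluster measure $\phi_p[\omega]\propto q^{\kappa(\omega)}\mathbb P_p[\omega]$, where $\kappa$ counts clusters. By (b), the other is the Potts model, in which each edge of disagreement has weight $1-p$.

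*Proof of Theorem 1.1.* By definition, for every $B\subset\Sigma$,
$$\mathscr P[\{\omega\}\times B]=Z^{-1}\rho[\omega]\,\gamma[B\cap f(\omega)].\tag{1.1}$$
The case $B=\Sigma$ is (a), and dividing (1.1) by that case gives (c). The definition of $\mathscr P$ is symmetric in $(\Omega,\rho,f)$ and $(\Sigma,\gamma,f^{-1})$, so (b) and (d) are the same statements. ∎

This replaces four computations by one. The gain is modest, since the original proof is already short, and (1.1) is textbook conditioning for which we claim no novelty. Most of the work in [17] goes into identifying the marginals and using them. We therefore also reprove the three principal applications, where there is more to remove. No result of [17] is assumed.

| Result in [17] | Ingredients there | Ingredients here |
|---|---|---|
| General coupling | Four computations | Identity (1.1) |
| XOR Ising and double currents | Switching principle, Lis's formula, cycle counting, two further lemmas | Change of variables (2.2) |
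| Loop–cluster coupling, and equivalence of the two plaquette models | Spanning forests, and the structure theorem for abelian groups | Character sum (3.1) |
| Lower bound on the torus | Sharp thresholds [14], sharpness [5], a winding estimate stated without proof | FKG and the infrared bound, or duality if $d=2$ |

Section 2 treats currents and Section 3 treats flows. Section 4 records a question, and Appendix A proves the infrared bound.

## 2 Currents and the XOR Ising model

Fix a finite connected graph $G=(V,E)$ with couplings $J_e>0$. Bond configurations are identified with subsets of $E$. For $\sigma\in\{\pm1\}^V$, write $\sigma_A=\prod_{v\in A}\sigma_v$ and $S(\sigma)=\{uv\in E\mid\sigma_u=\sigma_v\}$. The symbol $\mathbb E_\sigma$ denotes the uniform average over $\sigma$. Let $\mathcal F_A$ be the event that every cluster contains an even number of vertices of $A$.

A current $\mathbf n\in\mathbb N_0^E$ has weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, and its sources are its vertices of odd degree. Let $w^A_J(\omega)$ be the total weight of the currents with sources $A$ and support $\omega$. For $F\subset E$, expanding the exponential gives
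$$Z^A_{F,J}:=\mathbb E_\tau\Big[\tau_A\exp\Big(\sum_{uv\in F}J_{uv}\tau_u\tau_v\Big)\Big]=\sum_{\omega\subset F}w_J^A(\omega).\tag{2.1}$$
The Ising correlations on $(V,F)$ are $\langle\tau_A\rangle_{F,J}=Z^A_{F,J}/Z^\emptyset_{F,J}$. The traced random current is $\mathbf P^A_{F,J}[\omega]=w_J^A(\omega)/Z^A_{F,J}$ for $\omega\subset F$, and we omit $F$ when $F=E$.

The double current $\mathbf P_J^{A,B}$ is the law of the union of independent samples of $\mathbf P_J^A$ and $\mathbf P_J^B$. The measure $\mu^{\mathrm{XOR}}$ is the law of the product of two independent Ising configurations with couplings $J$.

**Proposition 2.1** ([17, Proposition 2.1]). *Let $A,B\subset V$ have even size and put $C=A\triangle B$. In Theorem 1.1, take $\rho=\mathbf P^C_{2J}[\,\cdot\mid\mathcal F_A]$, take $\gamma$ uniform on $\{\pm1\}^V$, and let $f(\omega)=\{\sigma\mid\omega\subset S(\sigma)\}$.*

- *(a) The spin marginal is*
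$$\mathscr P_\Sigma[\sigma]\propto\langle\tau_C\rangle_{S(\sigma),2J}\,\mathbf P^C_{S(\sigma),2J}[\mathcal F_A]\,\mu^{\mathrm{XOR}}[\sigma],$$
*read as zero if the first factor vanishes. Given $\omega$, the clusters receive independent fair signs.*
- *(b) The bond marginal is $\mathbf P_J^{A,B}$. Given $\sigma$, the bonds have law $\mathbf P^C_{S(\sigma),2J}[\,\cdot\mid\mathcal F_A]$.*

*Proof.* Write a pair of spin configurations as $(\sigma\tau,\tau)$. Since $1+\sigma_u\sigma_v$ equals $2$ on $S(\sigma)$ and $0$ elsewhere,
$$\mathbb E_\tau\Big[(\sigma\tau)_A\,\tau_B\exp\Big(\sum_{uv\in F}J_{uv}(1+\sigma_u\sigma_v)\tau_u\tau_v\Big)\Big]=\sigma_A\,Z^C_{F\cap S(\sigma),2J}.\tag{2.2}$$
Average over $\sigma$. On the left, $\sigma\tau$ and $\tau$ are then independent and uniform. On the right, use (2.1). This yields
$$Z^A_{F,J}Z^B_{F,J}=\sum_{\omega\subset F}w^C_{2J}(\omega)\,\mathbb E_\sigma\big[\sigma_A\mathbf 1[\sigma\in f(\omega)]\big]=\sum_{\omega\subset F}w^C_{2J}(\omega)\,\mathbf 1[\omega\in\mathcal F_A]\,\gamma[f(\omega)],$$
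because $\sigma_A$ has mean $\mathbf 1[\omega\in\mathcal F_A]$ when the clusters of $\omega$ receive independent fair signs. For $F=E$ the left side is positive, so $\rho$ and $\mathscr P$ are well defined.

As functions of $F$, the left side is proportional to $\mathbf P_J^{A,B}[\omega\subset F]$, and the right side to $\mathscr P_\Omega[\omega\subset F]$. These probabilities determine a measure, by induction on $|F|$. Hence $\mathscr P_\Omega=\mathbf P_J^{A,B}$.

Theorem 1.1(b) gives $\mathscr P_\Sigma[\sigma]\propto Z^C_{S(\sigma),2J}\,\mathbf P^C_{S(\sigma),2J}[\mathcal F_A]$. This is the formula in (a), since (2.2) with $A=B=\emptyset$ and $F=E$ says that $\mu^{\mathrm{XOR}}[\sigma]\propto Z^\emptyset_{S(\sigma),2J}$. The conditional measures are those of Theorem 1.1(c) and (d). ∎

The change of variables is the classical one behind the second Griffiths inequality, see Ginibre [13]. It appears in [17] to compute $\mu^{\mathrm{XOR}}$, and conditioning on the XOR field is also used in [2]. Describing a current by the probabilities that sets of edges are closed is familiar from [1]. Together, these two devices give the whole proposition. The sourceless coin-tossing statement is due to Lis [20] for planar graphs, and [3] derives it from the switching lemma.

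## 3 The flow representation of the Potts model

### 3.1 The loop–cluster coupling measure

Fix an integer $q\ge2$ and write $\mathbb Z_q=\mathbb Z/q\mathbb Z$. Let $E$ and $V$ be finite sets, and let $\partial:\mathbb Z_q^E\to\mathbb Z_q^V$ be any matrix. For $\omega\subset E$, let $\partial^\omega$ be its restriction to the vectors supported in $\omega$, and put
$$\mathrm{Col}(\omega)=\{\sigma\in\mathbb Z_q^V\mid(\partial^{\mathsf T}\sigma)_e=0\text{ for all }e\in\omega\}.$$
For $p_e\in(0,1]$ and $x_e=p_e/(p_e+q(1-p_e))$, define
$$\phi_p[\omega]\propto|\mathrm{Col}(\omega)|\,\mathbb P_p[\omega],\qquad\ell_x[\eta]\propto\prod_{e\in\operatorname{supp}\eta}x_e\quad(\eta\in\ker\partial).$$

If $\partial$ is the signed incidence matrix of a graph, then $|\mathrm{Col}(\omega)|=q^{\kappa(\omega)}$, and these are the random-cluster and $q$-flow measures.

If $\partial$ is the boundary map on the $k$-cells of a cubical complex, then $\mathrm{Col}(\omega)$ is the group of $(k-1)$-cocycles of $\omega$ with all lower cells added. The coboundaries do not depend on $\omega$, so $|\mathrm{Col}(\omega)|\propto|H^{k-1}(\omega,\mathbb Z_q)|$. Thus $\phi_p$ is the plaquette random-cluster model of [7].

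**Proposition 3.1.** *In Theorem 1.1, take $\rho=\mathbb P_x$, take $\gamma$ uniform on $\ker\partial$, and let $f(\omega)=\ker\partial^\omega$.*

- *(a) $\mathscr P_\Sigma=\ell_x$. Given $\omega$, the flow is uniform on $\ker\partial^\omega$.*
- *(b) $\mathscr P_\Omega=\phi_p$. Given $\eta$, the law of $\omega$ is $\mathbb P_x[\,\cdot\mid\omega\supset\operatorname{supp}\eta]$.*

*Moreover, $\phi_p[\omega]\propto\mathbb P_p[\omega]/|\operatorname{Im}\partial^\omega|$.*

*Proof.* Average $\exp(2\pi i\,\sigma\cdot\partial\eta/q)$ over all $\sigma\in\mathbb Z_q^V$ and all $\eta\in\mathbb Z_q^E$ supported in $\omega$. A nontrivial character has mean zero, so the two orders of averaging give
$$q^{-|\omega|}\,|\ker\partial^\omega|=q^{-|V|}\,|\mathrm{Col}(\omega)|.\tag{3.1}$$
Hence $\mathscr P_\Omega[\omega]\propto q^{|\omega|}\mathbb P_x[\omega]\,|\mathrm{Col}(\omega)|\propto\phi_p[\omega]$. The left side of (3.1) equals $1/|\operatorname{Im}\partial^\omega|$, which proves the last claim. The rest is Theorem 1.1(b)–(d). ∎

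For graphs, the coupling is due to [9, 16] when $q=2$ and to [22] in general. The plaquette case is from [17], where the last formula serves, up to a constant, as the definition of $\phi_p$. Identity (3.1) is the standard count of the annihilator of a subgroup.

### 3.2 The polynomial lower bound on the torus

From now on the graph is $\mathbb T_n^d=(\mathbb Z/2n\mathbb Z)^d$, the parameters are constant, and the measures are written $\phi_{n,p}$ and $\ell_{n,x}$. Connections under $\ell_{n,x}$ refer to $\operatorname{supp}\eta$. Let $\partial B_m$ be the set of vertices at sup-distance $m$ from $0$.

Let $p_c$ be the critical point of the random-cluster model on $\mathbb Z^d$, and let $x_c$ be the corresponding value of $x$. Write $\theta(p)=\phi^0_p[0\leftrightarrow\infty]$, where $\phi_p^0$ is the free measure on $\mathbb Z^d$.

**Theorem 3.2** ([17, Theorem D.1]). *For integers $d\ge1$ and $q\ge2$ and for $x\in(x_c,1]$, there is $c>0$ such that*
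$$\ell_{n,x}[0\leftrightarrow\partial B_{n-1}]\ge c\,n^{1-d}\qquad\text{for all }n\ge1.$$

The case $q=2$ is due to Hansen, Kjær and Klausen [18]. As in [17, 18], we show that the random-cluster model winds around the torus and that the flow inherits this. Our proof is not shorter on the page than the one in [17], but it uses only classical tools and proves the winding estimate in full.

We use the following standard facts for $q\ge1$ [15, Chapters 3–5 and Theorem 6.17].

- **(F1)** Random-cluster measures satisfy the FKG inequality. With free boundary conditions, they increase stochastically with $p$ and with the graph.
- **(F2)** If $p>p_c$, then $\theta(p)>0$, and $\phi_p^0$ has almost surely a unique infinite cluster.
- **(F3)** If $d=2$, then $p_c\ge p_{\mathrm{sd}}:=\sqrt q/(1+\sqrt q)$.

Every box is a subgraph of all large tori. So for fixed $u,u'\in\mathbb Z^d$ and $p>p_c$, (F1) and (F2) give
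$$\liminf_{n\to\infty}\phi_{n,p}[u\leftrightarrow u']\ge\phi_p^0[u\leftrightarrow u']\ge\theta(p)^2.\tag{3.2}$$

Assume $n\ge2$ and put $H_j=\{z\in\mathbb T^d_n\mid z_1=j\}$. The *displacement* of a walk is its number of steps in direction $e_1$ minus its number of steps in direction $-e_1$. Let $W$ be the event that the open edges contain a closed walk with nonzero displacement.

**Lemma 3.3.** $\ell_{n,x}[W]\ge(1-1/q)\,\phi_{n,p}[W]$.

*Proof.* Fix $\omega\in W$, and let $M$ be the group of integer-valued divergence-free flows supported in $\omega$. Displacement extends to the homomorphism $D(\xi)=\sum_z\xi_{(z,z+e_1)}$ on $M$. Its image is $m\mathbb Z$ for some $m\ge1$.

Every $\eta\in\ker\partial^\omega$ is the reduction mod $q$ of an integer combination of cycles in $\operatorname{supp}\eta$. Indeed, a nonempty support has no leaf, so it contains a cycle, and subtracting a suitable multiple of that cycle shrinks the support.

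In particular, reduction maps $M$ onto $\ker\partial^\omega$, with kernel $qM$. Therefore $D/m$ induces a surjective homomorphism $\psi:\ker\partial^\omega\to\mathbb Z_q$. By the previous paragraph, $\psi(\eta)=0$ unless $\operatorname{supp}\eta\in W$. A uniform $\eta$ has $\psi(\eta)\neq0$ with probability $1-1/q$, so the claim follows from Proposition 3.1. ∎

**Lemma 3.4.** *If $d\ge2$ and $p>p_c$, then $\liminf_n\phi_{n,p}[W]\ge\theta(p)^4/4$.*

*Proof.* The case $p=1$ is trivial, so let $p<1$.

*The case $d\ge3$.* Let $u\in H_0$ and $v\in H_n$. A walk from $u$ to $v$ has displacement congruent to $n$ mod $2n$, hence nonzero. Let $A^+$ and $A^-$ be the events that some open walk from $u$ to $v$ has positive, respectively negative, displacement. These events are increasing, their union is $\{u\leftrightarrow v\}$, and their intersection lies in $W$. The reflection $z_1\mapsto-z_1$ fixes $u$ and $v$ and exchanges the two events. By FKG,
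$$\phi_{n,p}[W]\ge\tfrac14\,\phi_{n,p}[u\leftrightarrow v]^2.\tag{3.3}$$

To find a good pair $u,v$, we use the infrared bound, proved in Appendix A. There is $K=K(p,q)$ such that every $g:\mathbb T_n^d\to\mathbb R$ with sum zero satisfies
$$\sum_{u,v}g_ug_v\,\phi_{n,p}[u\leftrightarrow v]\le\frac K{(2n)^d}\sum_{k\ne0}\frac{|\hat g(k)|^2}{\lambda(k)}.\tag{3.4}$$
Here $k\in\frac\pi n\mathbb Z^d\cap(-\pi,\pi]^d$, $\hat g(k)=\sum_zg_ze^{ik\cdot z}$ and $\lambda(k)=2\sum_{j=1}^d(1-\cos k_j)$.

Fix $r\ge1$. Put $u_j=je_2$ and $v_j=u_j+ne_1$, and take $g=\frac1r\sum_{j=1}^r(\mathbf 1_{u_j}-\mathbf 1_{v_j})$. Then $|\hat g|\le2|a_r|$, where $a_r(k)=\frac1r\sum_{j=1}^re^{ijk_2}$. By translation invariance, (3.4) gives
$$\frac1{r^2}\sum_{j,l=1}^r\big(\phi_{n,p}[u_j\leftrightarrow u_l]-\phi_{n,p}[u_j\leftrightarrow v_l]\big)\le\frac{2K}{(2n)^d}\sum_{k\ne0}\frac{|a_r(k)|^2}{\lambda(k)}.$$
Since $|a_r|\le1$ and $\lambda(k)\ge4|k|^2/\pi^2$, the terms with $|k|\le\delta$ contribute $O(\delta^{d-2})$, uniformly in $n$. As $n\to\infty$, the right side therefore converges to
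$$\varepsilon_r=\frac{2K}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{|a_r(k)|^2}{\lambda(k)}\,dk.$$
Together with (3.2), this shows that
$$\liminf_{n\to\infty}\ \max_{j,l\le r}\ \phi_{n,p}[u_j\leftrightarrow v_l]\ge\theta(p)^2-\varepsilon_r.$$
As $r\to\infty$, we have $a_r(k)\to0$ whenever $k_2\ne0$, so $\varepsilon_r\to0$ by dominated convergence. Now apply (3.3).

*The case $d=2$.* Let $N$ be the increasing event that $\omega$ contains a non-contractible cycle. Symmetry between the two axes gives $\phi_{n,p}[W]\ge\frac12\phi_{n,p}[N]$. At $p_{\mathrm{sd}}$, the weight of $\omega$ is $q^{|\omega|/2+\kappa(\omega)}$.

Let $\omega^*$ consist of the edges dual to the closed edges of $\omega$, and identify the dual torus with $\mathbb T_n^2$. If $\omega\notin N$, then the graph $(V,\omega)$ lies in a topological disc. Hence $\omega^*\in N$. The clusters of $\omega^*$ correspond to the faces of $\omega$, so Euler's planar formula gives
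$$\kappa(\omega^*)=|\omega|-|V|+\kappa(\omega)+1.$$
As $|\omega^*|=2|V|-|\omega|$, the injection $\omega\mapsto\omega^*$ from $N^c$ to $N$ multiplies weights by $q$. Thus $\phi_{n,p_{\mathrm{sd}}}[N]\ge\frac12$. By (F1) and (F3), $\phi_{n,p}[W]\ge\frac14$. ∎

The idea of using the infrared bound to carry long-range order from $\mathbb Z^d$ to its periodic quotients is due to Duminil-Copin and Tassion [6]. Duality on the torus is used as in [4].

*Proof of Theorem 3.2.* If $d=1$, then $x_c=1$ and there is nothing to prove. Let $d\ge2$. A closed walk with nonzero displacement meets both $H_0$ and $H_n$. A union bound over $H_0$ and translation invariance give
$$\ell_{n,x}[W]\le(2n)^{d-1}\,\ell_{n,x}[0\leftrightarrow H_n]\le(2n)^{d-1}\,\ell_{n,x}[0\leftrightarrow\partial B_{n-1}].$$
By Lemmas 3.3 and 3.4,
$$\liminf_{n\to\infty}\,(2n)^{d-1}\,\ell_{n,x}[0\leftrightarrow\partial B_{n-1}]\ge\frac{q-1}{4q}\,\theta(p)^4>0.$$
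Each individual probability is also positive: it equals $1$ for $n=1$, and for $n\ge2$ the unit flow along the first axis has positive weight. ∎

The complementary exponential decay for $x<x_c$ follows from Proposition 3.1 and sharpness [5], as in [17]. We have no simplification of that step.

## 4 Open questions

The Gibbs measures of the $q$-flow model are studied in [19] above the slab percolation threshold, which is conjectured to equal $p_c$. Lemma 3.4 needs no assumption on slabs, and its proof uses that $q$ is an integer only through (3.4).

**Question 4.1.** For $d\ge3$, real $q>1$ and $p>p_c$, is $\liminf_n\phi_{n,p}[W]$ positive?

## Appendix A. The infrared bound

The bound (3.4) is due to Fröhlich, Simon and Spencer [12]. For completeness we give the usual proof by reflection, see [11] and [10, Chapter 10].

Write $p=1-e^{-\beta}$. Represent the $q$ colors by the standard basis $b_1,\dots,b_q$ of $\mathbb R^q$. For $h:V\to\mathbb R^q$, where $V=\mathbb T_n^d$, set
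$$\mathcal Z(h)=\sum_{s\in\{b_1,\dots,b_q\}^V}\ \prod_{uv\in E}\exp\Big(-\frac\beta2\,|s_u+h_u-s_v-h_v|^2\Big).$$
Then $\mathcal Z(0)$ is the partition function of the Potts model of Section 1. We claim that $\mathcal Z(h)\le\mathcal Z(0)$.

The reflection $\vartheta$ exchanging the endpoints of a given edge also exchanges two halves $V^+$ and $V^-$ of the torus. Each edge between the halves joins some $z\in V^+$ to $\vartheta z$. Write the factor of each such edge as $e^{-\beta|y|^2/2}=\mathbb E[e^{i\xi_z\cdot y}]$, with independent centered Gaussian vectors $\xi_z$ of covariance $\beta I$. The sum over spins then factorizes:
$$\mathcal Z(h)=\mathbb E\Big[\Phi_\xi(h|_{V^+})\,\overline{\Phi_\xi((h\circ\vartheta)|_{V^+})}\Big],$$
where $\Phi_\xi$ is the sum over the spins in $V^+$. By Cauchy–Schwarz,
$$\mathcal Z(h)^2\le\mathcal Z(h^+)\,\mathcal Z(h^-),\tag{A.1}$$
where $h^\pm$ is the $\vartheta$-invariant function that agrees with $h$ on $V^\pm$.

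Call an edge bad for a function if the function differs at its endpoints. Among the finitely many functions from $V$ to the range of $h$, choose a maximizer $h_*$ of $\mathcal Z$ with the fewest bad edges. If it has a bad edge, reflect in that edge. By (A.1), both $h_*^+$ and $h_*^-$ are maximizers. Neither has a bad edge between the halves, so one of them has fewer bad edges than $h_*$, a contradiction. Hence $h_*$ is constant and $\mathcal Z(h)\le\mathcal Z(h_*)=\mathcal Z(0)$.

Let $L$ be the graph Laplacian, whose eigenvalues are the $\lambda(k)$. If $g$ has sum zero, then $g=L\chi$ for some $\chi:V\to\mathbb R$. For $h=t\chi b_1$ with $t\in\mathbb R$, the claim reads
$$\Big\langle\exp\Big(-t\beta\sum_zg_z\mathbf 1[s_z=b_1]\Big)\Big\rangle\le\exp\Big(\frac{t^2\beta}2\,\chi\cdot L\chi\Big),$$
where $\langle\cdot\rangle$ is the Potts expectation. The terms of order $t$ vanish. Comparing the terms of order $t^2$ and using Parseval's identity gives
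$$\Big\langle\Big(\sum_zg_z\mathbf 1[s_z=b_1]\Big)^2\Big\rangle\le\frac{\chi\cdot L\chi}\beta=\frac1{\beta(2n)^d}\sum_{k\ne0}\frac{|\hat g(k)|^2}{\lambda(k)}.$$
By Theorem 1.1(c), the clusters are colored independently and uniformly, so
$$\langle\mathbf 1[s_u=s_v=b_1]\rangle=\frac1{q^2}+\frac{q-1}{q^2}\,\phi_{n,p}[u\leftrightarrow v].$$
This proves (3.4) with $K=q^2/((q-1)\beta)$. ∎
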